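\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\Large\bf Parisi's formula for the random bipartite matching model\\[1mm]
with inhomogeneous rates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the random bipartite matching model with independent exponential
interactions whose rates form a doubly stochastic $N\times N$ matrix. We assume
only that the rates are $O(1/N)$ and that any two rows, and any two columns,
overlap. We prove that the average minimum energy per pair equals
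$\sum_{k\le N}k^{-2}$ up to an error $O(N^{-3/2+\eps})$. Thus the exact solution
of the homogeneous model gives both the limit $\zeta(2)$ and the finite-size
correction $-1/N$ for all these models. The result covers every regular bipartite
graph of degree at least $(\frac12+\alpha)N$, for fixed $\alpha>0$.
\end{abstract}

\section{The Model}

There are $N$ ``men'' (rows $i$) and $N$ ``women'' (columns $j$). The
interactions $J_{ij}\ge0$ are independent, and each has its own rate:
\begin{equation}
\PP(J_{ij}>x)=e^{-\lambda_{ij}x}.
\end{equation}
A zero rate means that the pair is forbidden. A marriage configuration is a
permutation $\sigma$, and we want the average minimum energy
\begin{equation}
E(\lambda)=\EE\,\min_\sigma\sum_{i=1}^N J_{i\sigma(i)} .
\end{equation}
The matrix $\lambda$ is assumed to be doubly stochastic, so that all individuals
have the same total rate.

Let $U$ be the matrix with all entries $1/N$. The homogeneous model $\lambda=U$
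has the exact solution
\begin{equation}\label{parisi}
E(U)=N\sum_{k=1}^N\frac1{k^2}=N\zeta(2)-1+O(1/N).
\end{equation}
The limit $\zeta(2)$ was found with replicas by M\'ezard and Parisi \cite{MP} and
proved by Aldous \cite{A}. Formula (\ref{parisi}) was conjectured by Parisi
\cite{P}, and a derivation was proposed by Dotsenko \cite{D}. Complete proofs are
due to Linusson and W\"astlund \cite{LW} and to Nair, Prabhakar and Sharma
\cite{NPS}. More recently W\"astlund \cite{W26} computed the whole distribution of
the minimum, and Mordant \cite{Mo} proved a central limit theorem for uniformly
distributed interactions.

These results rely on the equivalence of all rows and of all columns. The exact
solution extends to rates of product form \cite{BCR,W05}, but $U$ is the only
doubly stochastic matrix of that form. For other $\lambda$ the literature that we
know concerns the leading term. Frieze and Johansson \cite{FJ} conjectured that
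the energy of a $d$-regular bipartite graph with unit rates is
$(1+o(1))\zeta(2)N/d$ as $d\to\infty$, and proved the analogous statement for
binomial random graphs. Frieze \cite{F} obtained the leading term for dense
pseudo-random regular graphs with additional random edges. Finite-size
corrections have been computed by the replica and cavity methods for complete
and random regular graphs \cite{PR,PPS}. The cavity computation \cite{PPS}
organizes them as a sum over cycles, with odd and even cycles behaving very
differently.

Formula (\ref{parisi}) cannot remain exact for general rates. For $N=2$, with
diagonal rates $p$, one finds
\begin{equation}
E(\lambda)=\int_0^\infty e^{-x}(1+px)\bigl(1+(1-p)x\bigr)\,dx=2+2p(1-p).
\end{equation}
For large $N$ one could expect the second term of (\ref{parisi}) to depend on the
cycles of $\lambda$, that is, on its singular values. We show that it does not.

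\noindent{\bf Theorem.} {\it Fix $M\ge1$, $\gamma>0$ and $\eps>0$. Let $\lambda$ be
a doubly stochastic $N\times N$ matrix such that, for all indices,
\begin{equation}\label{hyp}
0\le\lambda_{ij}\le\frac MN,\qquad
\sum_j\lambda_{ij}\lambda_{i'j}\ge\frac\gamma N,\qquad
\sum_i\lambda_{ij}\lambda_{ij'}\ge\frac\gamma N .
\end{equation}
Then
\begin{equation}\label{main}
\left|\frac{E(\lambda)}N-\sum_{k=1}^N\frac1{k^2}\right|
\le C(M,\gamma,\eps)\,N^{-3/2+\eps}.
\end{equation}}

No symmetry, smoothness or randomness of $\lambda$ is required. Taking
$\lambda_{ij}=1/d$ on the edges of a graph, we obtain the following.

\noindent{\bf Corollary.} {\it Fix $\gamma,\eps>0$. Consider a $d$-regular bipartite
graph on $N+N$ vertices in which any two vertices on the same side have at least
$\gamma N$ common neighbours. With unit rates on its edges, the average minimum
energy is
\begin{equation}
\frac{N\zeta(2)-1}{d}+O(N^{-3/2+\eps}).
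\end{equation}
This applies to every $d$-regular bipartite graph with $d\ge(1+\gamma)N/2$.}

The idea is to compare the model with one in which the rows of $\lambda$ are
drawn with replacement. The energy of that model contains a series over the
cycles of $\lambda$. The passage back to the original model subtracts the same
series.

Our starting identities, in Appendix A, come from passing to optimal dual
variables and integrating out the unused interactions. This device goes back to
Karp \cite{K} and to Dyer, Frieze and McDiarmid \cite{DFM}, and its spanning tree
form is the basis of \cite{Mo}. We prove the identities that we need, but claim
no novelty for them. The logistic reference prices of Appendix B are the usual
cavity fields \cite{MP,A}.

\section{The Proof}

Below $N$ is large, $\gamma\le1/2$, and the positive constants $C,c$ depend only
on $M$ and $\gamma$. We write $x\asymp y$ for $cy\le x\le Cy$.

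First we reduce to positive rates. By Birkhoff's theorem some permutation has all
its rates at least $N^{-2}$, so the minimum energy $H$ satisfies
$\EE H^2\le2N^6$. Replace $\lambda$ by $(1-\nu)\lambda+\nu U$ with $\nu=N^{-10}$.
This preserves (\ref{hyp}). The new interactions can be realized as
$\min\{J_{ij}/(1-\nu),Y_{ij}\}$, where the $Y_{ij}$ are independent with rate
$\nu/N$. The new minimum is at most $H/(1-\nu)$, with equality unless some
$Y_{ij}$ is smaller than this number. Hence the average changes by
$O(\nu\,\EE H+\nu N\,\EE H^2)=O(N^{-3})$. From now on we assume
\begin{equation}
\lambda_{ij}\ge N^{-11}.
\end{equation}

Put $P=\lambda^T\lambda$ and $P_0=P-U$. By (\ref{hyp}),
$\gamma/N\le P_{jl}\le M/N$. Thus $P=\gamma U+(1-\gamma)P'$ with $P'$ doubly
stochastic, and
\begin{equation}\label{mix}
\|P^kx\|_\infty\le(1-\gamma)^k\|x\|_\infty\qquad\text{whenever }\sum_jx_j=0 .
\end{equation}
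In particular the entries of $P_0^{k+1}=P^kP_0$ are at most $(1-\gamma)^kM/N$ in
absolute value. So the cycle series
\begin{equation}
S(\lambda)=\sum_{k\ge1}\zeta(2k+1)\,\tr P_0^k
\end{equation}
converges and is $O(1)$.

Let $\mu_i$ be the law of the $i$-th row of interactions, and let
$\bar\mu=N^{-1}\sum_i\mu_i$ be the mixture of these laws. The average minimum
energy of $N$ independent rows is a symmetric multilinear function
$E(\cdot,\dots,\cdot)$ of their laws. Define
\begin{equation}
\mu_i^\theta=\theta\mu_i+(1-\theta)\bar\mu,\qquad
E_\theta=E(\mu_1^\theta,\dots,\mu_N^\theta),\qquad 0\le\theta\le1 .
\end{equation}
Then $E_1=E(\lambda)$, while $E_0$ describes rows drawn with replacement. Denote
by dots the $N-2$ laws $\mu_k^\theta$ with $k\ne i,i'$. Differentiating, and then
symmetrizing in $i$ and $i'$, we get
\begin{equation}\label{deriv}
\frac{dE_\theta}{d\theta}
=\frac1N\sum_{i\ne i'}E(\mu_i-\mu_{i'},\mu_{i'}^\theta,\dots)
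=-\frac{\theta}{2N}\sum_{i\ne i'}\Gamma_{ii'}(\theta),
\end{equation}
where
\begin{equation}
\Gamma_{ii'}(\theta)=E(\mu_i-\mu_{i'},\mu_i-\mu_{i'},\dots).
\end{equation}

Appendix A gives exact representations of $E_0$ and $\Gamma_{ii'}$ in terms of
column prices, and Appendix B locates these prices. In Appendix C we deduce that
\begin{equation}\label{I}
E_0=N\zeta(2)-1+S(\lambda)+O(N^{-1/2+\eps}).
\end{equation}
In Appendix D we prove that, uniformly in $\theta,i,i'$,
\begin{equation}\label{II}
\Gamma_{ii'}(\theta)=2\sum_{k\ge0}\zeta(2k+3)\;a\cdot P^ka+O(N^{-3/2+\eps}),
\qquad a_j=\lambda_{ij}-\lambda_{i'j}.
\end{equation}
Since $(\lambda-U)^T(\lambda-U)=P_0$, we have
\begin{equation}
\frac1{2N}\sum_{i\ne i'}a\cdot P^ka=\tr(P^kP_0)=\tr P_0^{k+1}.
\end{equation}
Integration of (\ref{deriv}) therefore gives
\begin{equation}
E(\lambda)=E_0-S(\lambda)+O(N^{-1/2+\eps})=N\zeta(2)-1+O(N^{-1/2+\eps}),
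\end{equation}
which proves (\ref{main}).

We end with the limits of this result. Some connectivity assumption is
necessary: if $\lambda$ consists of two equal homogeneous blocks, then
(\ref{parisi}) gives $N\zeta(2)-2+O(1/N)$. Approximate balance is not enough
either. Drawing rows with replacement changes the column sums only by
$O(N^{-1/2})$, and by (\ref{I}) this already changes the constant. We have not
shown that the overlap conditions can be weakened to a spectral gap, we do not
treat sparse graphs, and we do not claim that the exponent $3/2$ is optimal.

\section{Appendix A}

In this Appendix we derive the exact representations.

For a price vector $t\in\mathbb R^N$ and a row $X$ with law $\mu_i$, put
$\psi_i(t)=\EE\min_j(X_j+t_j)$. The minimum exceeds $u$ with probability
$e^{-L_i(u)}$, where
\begin{equation}
L_i(u)=\sum_j\lambda_{ij}(u-t_j)_+ .
\end{equation}
Let $y_i(x)=\int_x^\infty e^{-L_i(u)}du$. The probability that the row chooses
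column $j$, and its derivatives for $l\ne j$, are
\begin{equation}\label{pw}
p_{ij}=\frac{\partial\psi_i}{\partial t_j}=\lambda_{ij}\,y_i(t_j),\qquad
w^i_{jl}=\frac{\partial p_{ij}}{\partial t_l}
=\lambda_{ij}\lambda_{il}\,y_i(\max\{t_j,t_l\}).
\end{equation}
So $\psi_i$ is $C^2$, and its Hessian is $-W_i$, where $W_i$ is the Laplacian on
the set of columns with edge weights $w^i_{jl}>0$. These objects extend linearly
to mixtures of row laws. We write $w=\sum_iw^i$ and $W=\sum_iW_i$. The symbol
$W^+$ denotes the inverse of $W$ on vectors with zero sum, and $\det W$ is the
determinant with the last row and column removed. Prices are taken modulo
constants, and $dt$ is Lebesgue measure on $\{t_N=0\}$.

\paragraph{The law of the prices.}
Take $N-1$ independent rows $X_k$, and let $t_j$ be the minimum energy of matching
them with the columns other than $j$. If a further row $X$ is added, the minimum
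energy is $\min_j(X_j+t_j)$.

Almost surely there are numbers $u_k$ such that $X_{kj}+t_j\ge u_k$, with equality
at exactly two columns for each $k$, and these pairs of columns form a spanning
tree $T$. To see this, consider the transportation problem in which each row
supplies $1$ and each column demands $(N-1)/N$. Let $(u,t')$ be an optimal dual
solution, so that $X_{kj}+t'_j\ge u_k$. Almost surely the tight pairs $(k,j)$
contain no cycle. Each component of the support of an optimal flow has equal
supply and demand, so it contains all $N$ columns. There are therefore exactly
$2N-2$ tight pairs. Every row has at least two of them, and hence exactly two.

Conversely, suppose that $(u,t')$ has this tree structure. Orienting the tree away
from $j$ gives a tight, hence optimal, matching that avoids $j$. Its energy is
$\sum_ku_k-\sum_lt'_l+t'_j$. So $t'=t$ modulo constants, and the structure is
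unique.

For a fixed tree with edges labelled by the rows, the passage from the $2N-2$
tight interactions to $(u,t)$ has unit Jacobian. For exponential rows with any
positive rates, a row $k$ with edge $\{j,l\}$ contributes to the density the factor
\begin{equation}\label{rowfactor}
\lambda_{kj}\lambda_{kl}\;\one\{u_k>\max(t_j,t_l)\}\;e^{-L_k(u_k)} .
\end{equation}
Integrate over $u$ and sum over the labellings. The joint density of $(t,T)$ is
\begin{equation}\label{dens}
\rho(t,T)=\per\bigl(w^k_e(t)\bigr)_{e\in T,\,k}.
\end{equation}
By linearity this also holds for mixtures. We write $\rho(t)=\sum_T\rho(t,T)$.

\paragraph{Rows drawn with replacement.}
Let $\PP_0$ be the law of $(t,T)$ when all $N-1$ rows have law $\bar\mu$. Given
$t$, the tree has probability proportional to $\prod_{e\in T}w_e$. By the
matrix-tree theorem the density of $t$ is
\begin{equation}
\rho_0(t)=(N-1)!\,\det(W/N).
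\end{equation}
Put $q_j=\sum_ip_{ij}(t)$. The map $t\mapsto q/N$ is injective by strict
concavity, and its Jacobian is $\det(W/N)$. Since $\rho_0$ has total mass one,
$q/N$ is uniform on the simplex under $\PP_0$.

Given $t$, an added row with law $\bar\mu$ pays on average $\Phi(t)/N$, where
\begin{equation}
\Phi(t')=\sum_i\psi_i(t')-q\cdot t' .
\end{equation}
This concave function of $t'$ is maximal at $t'=t$. All $N$ rows are equivalent, so
\begin{equation}\label{E0}
E_0=\EE_0\,\Phi(t).
\end{equation}

\paragraph{The second difference.}
Fix $i,i',\theta$. From now on $\PP$ and $\rho$ refer to the $N-2$ rows with laws
$\mu_k^\theta$, $k\ne i,i'$, together with one row of law $\bar\mu$. The weights
of $\mu_k^\theta$ are denoted by $w^{k,\theta}$. For a spanning forest $F$ with two
components, let $B_F$ be the component that does not contain column $N$. Define
\begin{equation}
Q=\sum_F\per\bigl(w^{k,\theta}_e\bigr)_{e\in F,\,k\ne i,i'}\;
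\one_{B_F}\one_{B_F}^T,\qquad v_j=p_{ij}-p_{i'j}.
\end{equation}
We claim that
\begin{equation}\label{Gam}
\Gamma_{ii'}(\theta)=\int v\cdot Qv\;dt,\qquad 0\le v\cdot Qv\le N^{12}\rho(t).
\end{equation}

By the all-minors matrix-tree theorem \cite{Ch}, $Q$ is the coefficient of
$\prod_kx_k$ in the cofactor matrix of the reduced Laplacian
$\sum_kx_kW_k^\theta$. The cofactor matrix of the Hessian of a $C^2$ function is
divergence free in the sense of distributions (Piola's identity). Hence so is $Q$.
Moreover, the price density for the $N-2$ rows together with $\mu_i$ is
$\tr(QW_i)$, and $\rho=\tr(QW)/N$. With the bounded function
$\psi=\psi_i-\psi_{i'}$, whose gradient is $v$, this gives
\begin{equation}\label{pre}
\Gamma_{ii'}=\int\psi\;\tr\bigl(Q(W_i-W_{i'})\bigr)\,dt
=-\int\psi\;\tr(Q\nabla^2\psi)\,dt .
\end{equation}

Let $j_0$ be a column of minimal price. By (\ref{pw}),
$p_{ij}=w^i_{jj_0}/\lambda_{ij_0}$ for $j\ne j_0$. Apply this to whichever of $B$
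and its complement avoids $j_0$. Since $v$ has zero sum, we get
\begin{equation}
(v\cdot\one_B)^2\le|v\cdot\one_B|\le N^{11}\,\one_B\cdot W\one_B .
\end{equation}
Thus $v\cdot Qv$ and all components of $Qv$ are bounded by the integrable function
$N^{12}\rho$. Now insert in (\ref{pre}) a cutoff at distance $R$ with gradient
$O(1/R)$, integrate by parts, and let $R\to\infty$. The term with the gradient of
the cutoff vanishes in the limit, and (\ref{Gam}) follows.

\section{Appendix B}

In this Appendix we locate the prices.

An event is called {\it overwhelming} if its complement has probability
$O(N^{-D})$ for every $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if
$|X|\le N^\eps Y$ is overwhelming for every $\eps>0$. All such bounds are uniform
in the indices. Put $\delta=N^{-1/2}$.

We use two standard consequences of Burkholder's inequality. Suppose that all
$L^p$ norms of the summands are $O_p(A)$. A sum of $N$ independent centred terms
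is then $O_\prec(A\sqrt N)$. A sum $\sum_{l\ne n}X_{ln}(\xi_l,\xi_n)$, with
independent $\xi$'s and terms centred in each argument, is $O_\prec(AN)$.

\paragraph{A rough bound.}
Let $\cM$ be the convex set of price vectors with $\sum_j|t_j|\le64N/\gamma$. We
show that under $\PP$, and hence also under $\PP_0$, which is the case $\theta=0$,
\begin{equation}\label{rough}
t\text{ has a representative in }\cM\text{ with probability at least }1-e^{-cN}.
\end{equation}

First draw the types of the $N-1$ rows, so that each becomes exponential with a
definite rate vector. Let $Z=\sum_kL_k(u_k)$. The density (\ref{rowfactor}) with
all rates halved also has total mass one, so $\EE e^{Z/2}=4^{N-1}$. Thus $Z\le4N$
outside an event of probability $(4/e^2)^N$.

Orient $T$ away from a cheapest column $j_0$. For $j\ne j_0$ let $(n_{jl})_l$ be
the rate vector of the row matched with $j$, and put $n_{j_0l}=1/N$. That row has
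$u_k\ge t_j$, so
\begin{equation}
\sum_{j,l}n_{jl}(t_j-t_l)_+\le Z .
\end{equation}
The column sums of $n$ and the matrix $n^Tn$ depend only on the types. By
Hoeffding's inequality, outside an event of probability $e^{-cN}$ these column
sums are within $\gamma/8$ of $1$ and $(n^Tn)_{ll'}\ge\gamma/(2N)$ for all $l,l'$.
Normalize $\sum_jt_j=0$ and put $A=\sum_j|t_j|$. Using
$NA\le\sum_{l,l'}|t_l-t_{l'}|$, the triangle inequality and $|x|=2x_+-x$, we find
\begin{equation}
\frac\gamma2A\le\sum_{l,l'}(n^Tn)_{ll'}|t_l-t_{l'}|
\le2\sum_{j,l}n_{jl}|t_j-t_l|\le4Z+\frac\gamma4A .
\end{equation}
This proves (\ref{rough}).

Let $g(u)=\log(1+e^u)$ and $y(x)=\int_x^\infty e^{-g}=g(-x)$. On $\cM$ we have
$|L_i(u)-g(u)|\le C$ for all $u$. Therefore
\begin{equation}\label{comp}
y_i\asymp y,\qquad \sum_ip_{ij}\asymp y(t_j),\qquad
w_{jl}\asymp\frac{y(t_j)\wedge y(t_l)}N\qquad\text{on }\cM .
\end{equation}

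\paragraph{A sharp bound.}
We now work under $\PP_0$. Let $N\bar\xi$ be an independent Gamma variable of
shape $N$, and put $\xi_j=\bar\xi q_j$. The $\xi_j$ are independent unit
exponentials with empirical mean $\bar\xi$. Define
\begin{equation}
s_j=1-e^{-\xi_j},\qquad t^0_j=-\log(e^{\xi_j}-1).
\end{equation}
The $s_j$ are uniform on $(0,1)$ and the $t_j^0$ are logistic. We have
$y(t^0_j)=\xi_j$ and $\EE(u-t_j^0)_+=g(u)$. We shall often use
\begin{equation}\label{elem}
s_j\asymp\xi_j\wedge1,\qquad \xi_j\wedge\xi_l\le s_j(1+\xi_l),\qquad
\xi_j\prec s_j .
\end{equation}
With overwhelming probability $t^0\in\cM$, $\frac12\le\bar\xi\le2$, and the set
$I=\{l:\xi_l\ge1\}$ has at least $N/3$ elements.

Put
\begin{equation}
\eta_i(u)=\sum_n\lambda_{in}\bigl[(u-t_n^0)_+-g(u)\bigr].
\end{equation}
The brackets are independent, centred, and bounded by $1+|t^0_n|$. So
$\eta_i(u)\prec\delta$ for each $u$. The function $\eta_i$ is $1$-Lipschitz, and
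if all $|t^0_n|\le N$ it varies by at most $e^{-N}$ on each side of $[-N,N]$. A
union bound over a grid gives $\sup_{i,u}|\eta_i(u)|\prec\delta$. Hence the
gradient $b=\nabla\Phi(t^0)$ satisfies
\begin{equation}\label{b}
b_j=-\sum_i\lambda_{ij}\int_{t_j^0}^\infty e^{-g}\eta_i\,du+\xi_j(\bar\xi-1)
+O_\prec(s_j/N),\qquad b_j\prec\delta s_j .
\end{equation}

Take the representative $t\in\cM$ and let $x=t-t^0$. Since $\nabla\Phi(t)=0$, we
have $\widetilde Wx=b$, where $\widetilde W$ is the average of $W$ over the
segment from $t^0$ to $t$. By (\ref{comp}), $y(t_j)\asymp q_j\asymp\xi_j$. As $y$
is monotone, the same holds along the segment. So $\widetilde W$ has weights
$\widetilde w_{jl}\asymp(\xi_j\wedge\xi_l)/N$ and degrees
$\widetilde D_j\asymp s_j$. In the equation
\begin{equation}
x_j=\sum_{l\ne j}\frac{\widetilde w_{jl}}{\widetilde D_j}\,x_l
+\frac{b_j}{\widetilde D_j}
\end{equation}
every $l\in I\setminus\{j\}$ has weight at least $c/N$. Thus
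$\osc x=\max x-\min x$ satisfies $\osc x\le(1-c)\osc x+O_\prec(\delta)$.

After adding a constant to $t$, we conclude that $\|t-t^0\|_\infty\prec\delta$.
Since $|y'|\le y$, everywhere on the segment from $t^0$ to $t$ we have
\begin{equation}\label{sharp}
p_{ij}=\lambda_{ij}\xi_j\bigl(1+O_\prec(\delta)\bigr),\qquad
w^i_{jl}=\lambda_{ij}\lambda_{il}(\xi_j\wedge\xi_l)\bigl(1+O_\prec(\delta)\bigr).
\end{equation}

\paragraph{Inverting the Laplacian.}
Let $V$ be the Laplacian with weights $P_{jl}(\xi_j\wedge\xi_l)$. By
(\ref{sharp}), $W$ and $V$ agree as quadratic forms up to a factor
$1+O_\prec(\delta)$ on the whole segment. Put $|x|_s^2=\sum_jx_j^2/s_j$. If
$\bar f$ is the mean of a vector $f$ over $I$, then
\begin{equation}
\sum_js_j(f_j-\bar f)^2\le\frac3N\sum_j\sum_{l\in I}(\xi_j\wedge\xi_l)(f_j-f_l)^2
\le\frac6\gamma\,f\cdot Vf .
\end{equation}
By duality, $x\cdot V^+x\le C|x|_s^2$ for every $x$ with zero sum. Thus, with
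overwhelming probability, for all such $x$ and all $f$,
\begin{equation}\label{inv}
\bigl|x\cdot V^+x-x\cdot f\bigr|\le C\,|x|_s\,|x-Vf|_s .
\end{equation}

\section{Appendix C}

In this Appendix we prove (\ref{I}).

\paragraph{An integral operator.}
On functions of $s\in(0,1)$ consider
\begin{equation}
\langle f,f'\rangle=\int_0^1f(s)f'(s)\,s\,ds,\qquad
(Kf)(s)=\frac1s\int_{1-s}^1f(r)\,dr .
\end{equation}
Write $\xi=-\log(1-s)$ and $\chi(s)=\xi/s$. Exchanging two integrals gives
\begin{equation}\label{K2}
s\,(K^2f)(s)=\int_0^1(\xi\wedge\xi')f(s')\,ds' .
\end{equation}
So $K^2$ is a Markov operator whose kernel is at least $1$ on $\{\xi'\ge1\}$. It
contracts oscillations by the factor $1-e^{-1}$. Also $\chi\ge1$, and
$K^2\chi\le5$ by (\ref{elem}).

The operator $K$ is self-adjoint and preserves the degree of polynomials. Its
eigenfunctions are therefore the orthonormal polynomials $e_m$ of degree $m-1$.
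The leading coefficients show that the eigenvalues are $\kappa_m=(-1)^{m-1}/m$.
Integrate the derivatives of $se_m^2$ and $s^2e_m^2$, and use
$\langle e_m,e_m'\rangle=0$ and $\langle e_m,se_m'\rangle=m-1$. This gives
\begin{equation}\label{poh}
\int_0^1e_m^2\,ds=e_m(1)^2=2m .
\end{equation}
This identity is the source of the cancellation in Section 2.

Change the variable $u$ to $r=e^u/(1+e^u)$. Then $e^{-g}du=dr/r$, and $u>t_j^0$
means $r>1-s_j$. Define the random functions
\begin{equation}
h_n(r)=\frac{(u-t^0_n)_+-g(u)}r,\qquad \tilde h_n=(\xi_n-1)\chi-Kh_n .
\end{equation}
They depend only on $\xi_n$ and are centred. We omit $n$ when it does not matter.
We claim that
\begin{equation}\label{modes}
\langle\chi,e_m\rangle^2=\EE\langle h,e_m\rangle^2=\frac2{m^3},\qquad
\EE\langle\tilde h,e_m\rangle^2=\frac2{m^3}\,(1-\kappa_m^2).
\end{equation}

First, by Fubini's theorem,
\[
\langle\chi,e_m\rangle=\int_0^1(Ke_m)(1-s)\,ds=\kappa_m(Ke_m)(1)=\kappa_m^2e_m(1).
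\]
Next we use two identities for a centred function $G$ of a unit exponential
variable:
\begin{equation}\label{stein}
\EE[\xi G]=\EE[\xi G'],\qquad
\EE G^2=\int_0^\infty e^{-x}\,\EE[G'(\xi)\mid\xi>x]^2\,dx .
\end{equation}
Both follow by integration by parts. For the second, write $G=R-R'$ with
$R(x)=\EE[G\mid\xi>x]$ and $R(0)=0$. The function $G=\langle h,e_m\rangle$ has
$G'(\xi)=\kappa_me_m(s)$. Hence
\[
\EE G^2=\kappa_m^4\int_0^1e_m^2\,ds,\qquad
\EE[(\xi-1)G]=\kappa_m\langle\chi,e_m\rangle .
\]
Together with (\ref{poh}) this proves (\ref{modes}). In particular
$\langle\tilde h,1\rangle=0$, and
\begin{equation}\label{zeta}
\langle\chi,K^{2k}\chi\rangle=\EE\langle h,K^{2k}h\rangle=2\zeta(2k+3),\qquad
\sum_{k\ge0}\EE\langle\tilde h,K^{2k}\tilde h\rangle=2\zeta(3)-2 .
\end{equation}

\paragraph{The value at the reference prices.}
Since $\bar\xi$ is independent of $t$, (\ref{E0}) gives
$E_0=\EE[\bar\xi\,\Phi(t)]$. Taylor's formula, the equation $\widetilde Wx=b$ and
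(\ref{sharp}) show that
\begin{equation}\label{taylor}
\bar\xi\,\Phi(t)=\bar\xi\sum_i\psi_i(t^0)-\sum_j\xi_jt_j^0
+\tfrac12\bigl(1+O_\prec(\delta)\bigr)\,b\cdot V^+b .
\end{equation}
We have $0\le\Phi(t)\le N^{13}$, and the explicit expressions to which we compare
it below have second moments bounded by powers of $N$. So exceptional events are
negligible, and an error $O_\prec(\delta)$ contributes $O(N^{-1/2+\eps})$ to the
average.

The second term in (\ref{taylor}) has average
\begin{equation}\label{t1}
N\,\EE\bigl[\xi\log(e^\xi-1)\bigr]
=N\Bigl(2-\sum_{k\ge1}\frac1{k(k+1)^2}\Bigr)=N\zeta(2).
\end{equation}
For the first term, recall that $e^{-g}$ is the tail function of the logistic law,
whose mean is zero. Thus $\psi_i(t^0)=\int e^{-g}(e^{-\eta_i}-1)\,du$. Since
$\eta_i=r\sum_n\lambda_{in}h_n$, we obtain
\begin{equation}
\sum_i\psi_i(t^0)=-\sum_n\int_0^1h_n\,dr
+\tfrac12\bigl(1+O_\prec(\delta)\bigr)\sum_i\Bigl\|\sum_n\lambda_{in}h_n\Bigr\|^2 .
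\end{equation}
The derivative of $\int_0^1h\,dr$ with respect to $\xi$ is $\chi$. By
(\ref{stein}), the first sum multiplied by $\bar\xi$ has average
$\EE[\xi\chi]=\langle\chi,\chi\rangle=2\zeta(3)$. The second sum is nonnegative
and has average $2\zeta(3)\tr P=O(1)$. Hence
\begin{equation}\label{t2}
\EE\Bigl[\bar\xi\sum_i\psi_i(t^0)\Bigr]
=-2\zeta(3)+\zeta(3)(1+\tr P_0)+O(N^{-1/2+\eps}).
\end{equation}

\paragraph{The quadratic term.}
In the present notation (\ref{b}) reads
\begin{equation}
b_j=s_j\sum_n\beta_{jn}(s_j)+O_\prec(s_j/N),\qquad
\beta_{jn}=-(P_0)_{jn}Kh_n+\frac{\tilde h_n}N .
\end{equation}
Define
\begin{equation}
\phi_{jn}=\sum_{k\ge0}\Bigl[-(P_0^{k+1})_{jn}K^{2k+1}h_n
+\frac{K^{2k}\tilde h_n}N\Bigr],\qquad f_j=\sum_n\phi_{jn}(s_j).
\end{equation}
Put $\omega_n=1+\xi_n+|t_n^0|$. From $|h_n(r)|\le\omega_n/r$ we get
$|Kh_n|+|\tilde h_n|\le C\omega_n\chi$. The series converges geometrically. For its
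first part this follows from (\ref{mix}), and for the second from
$\langle\tilde h_n,1\rangle=0$ and the contraction property of $K^2$. Thus
\begin{equation}\label{phi}
|\beta_{jn}|+|\phi_{jn}|\le\frac{C\omega_n\chi}N,\qquad
\phi_{jn}-\sum_lP_{jl}K^2\phi_{ln}=\beta_{jn}.
\end{equation}
Both $\beta_{jn}$ and $\phi_{jn}$ are centred functions of $\xi_n$. In particular
$f_j\prec\delta$.

We now compute
\begin{equation}
(Vf)_j=f_j\sum_lP_{jl}(\xi_j\wedge\xi_l)
-\sum_{l,n}P_{jl}(\xi_j\wedge\xi_l)\phi_{ln}(s_l),
\end{equation}
conditionally on $\xi_j$. The first sum is $s_j(1+O_\prec(\delta))$. In the second,
subtract $P_{jl}s_j(K^2\phi_{ln})(s_j)$ from each term. For distinct $j,l,n$ the
difference is centred in $\xi_n$, and by (\ref{K2}) also in $\xi_l$. Its $L^p$
norms are $O_p(s_j/N^2)$, by (\ref{elem}) and (\ref{phi}). These terms therefore
sum to $O_\prec(s_j/N)$, and so do the $O(N)$ terms with coinciding indices. By
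(\ref{phi}) we conclude that $(Vf)_j=b_j+O_\prec(s_j/N)$.

Hence $|b|_s\prec1$ and $|b-Vf|_s\prec\delta$, and (\ref{inv}) gives
\begin{equation}
b\cdot V^+b=\sum_{j,n,n'}s_j\,\beta_{jn}(s_j)\,\phi_{jn'}(s_j)+O_\prec(\delta).
\end{equation}
In this sum the terms with $n\ne n'$ have zero average, and those with $n=n'=j$
contribute $O(1/N)$. So its average is
$\sum_{j,n}\EE\langle\beta_{jn},\phi_{jn}\rangle+O(1/N)$. The products of an
$h$-part with an $\tilde h$-part drop out, because the rows and columns of $P_0$
sum to zero. By (\ref{zeta}), the last term of (\ref{taylor}) contributes
\begin{equation}\label{t3}
\sum_{k\ge2}\zeta(2k+1)\tr P_0^k+\zeta(3)-1+O(N^{-1/2+\eps}).
\end{equation}
The sum of (\ref{t1}), (\ref{t2}) and (\ref{t3}) is (\ref{I}).

\section{Appendix D}

In this Appendix we prove (\ref{II}). We show that the matrix $Q$ in (\ref{Gam})
may be replaced by $\rho W^+$, and that $v\cdot W^+v$ is almost deterministic. All
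bounds with $\prec$ refer to $\PP_0$.

\paragraph{The quadratic form.}
By (\ref{sharp}), $v_j=a_j\xi_j+O_\prec(\delta s_j/N)$. Put
\begin{equation}
\phi_j=\sum_{k\ge0}(P^ka)_j\,K^{2k}\chi,\qquad f_j=\phi_j(s_j).
\end{equation}
By (\ref{mix}), $|\phi_j|\le C\chi/N$. Also
$\phi_j-\sum_lP_{jl}K^2\phi_l=a_j\chi$. Conditionally on $\xi_j$, the quantity
$(Vf)_j$ is a sum of independent terms with $L^p$ norms
$O_p(s_j\chi(s_j)/N^2)$. So (\ref{K2}) gives
$(Vf)_j=a_j\xi_j+O_\prec(\delta s_j/N)$.

Thus $|v|_s\prec\delta$ and $|v-Vf|_s\prec\delta^2$. By (\ref{inv}),
$v\cdot W^+v=\sum_ja_j\xi_j\phi_j(s_j)+O_\prec(\delta^3)$. This sum has $N$
independent terms of size $N^{-2}$, so it is within $O_\prec(\delta^3)$ of its
average. By (\ref{zeta}),
\begin{equation}\label{green}
v\cdot W^+v=G_a+O_\prec(\delta^3),\qquad
G_a=2\sum_{k\ge0}\zeta(2k+3)\,a\cdot P^ka=O(1/N).
\end{equation}

\paragraph{Coupling forests with trees.}
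We use two results of Lyons \cite[Theorems 6.2 and 6.5]{L} on the determinantal
measure associated with a subspace of $\ell^2$. Such a measure is negatively
associated. If one subspace contains another, their random sets can be coupled so
that the same inclusion holds.

Given $t$, the $\PP_0$-law of $T$ is the determinantal measure of the space of
vectors $\bigl(\sqrt{w_{jl}}\,(f_j-f_l)\bigr)_{j<l}$, $f\in\mathbb R^N$. If
$v\ne0$, the condition $v\cdot f=0$ defines a subspace of codimension one. Its
measure gives a set $F$ of $N-2$ edges a weight proportional to the squared
determinant formed by $v$ and the weighted incidence vectors of $F$. This weight
vanishes unless $F$ is a forest, and the probability of a forest is
\begin{equation}
\frac{(v\cdot\one_{B_F})^2\prod_{e\in F}w_e}{(v\cdot W^+v)\,\det W}.
\end{equation}
The denominator comes from the all-minors matrix-tree theorem. We may therefore
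couple $F$ with $T$ so that $F=T-e$ for some edge $e$. When $v=0$ we take any such
$F$.

Define
\begin{equation}
\pi_{ek}=\frac{Nw_e^{k,\theta}}{w_e}=\theta\,\frac{Nw^k_e}{w_e}+1-\theta,
\end{equation}
and let $\pi_F$ be the matrix with rows $e\in F$ and columns $k\ne i,i'$. Formula
(\ref{Gam}) and the normalization of (\ref{dens}) become
\begin{equation}\label{two}
\Gamma_{ii'}=\EE_0\Bigl[(v\cdot W^+v)\,\frac{N\per\pi_F}{(N-1)!}\Bigr],\qquad
1=\EE_0\Bigl[\frac{\sum_{e\in T}\per\pi_{T-e}}{(N-1)!}\Bigr].
\end{equation}
It remains to show that the $N-1$ permanents in the last sum are nearly equal, and
that exceptional events do not matter.

\paragraph{Sums over the tree.}
On $\cM$, (\ref{pw}) and (\ref{comp}) give $N^{-21}\le\pi_{ek}\le C$. Since
$\sum_{k=1}^N\pi_{ek}=N$, the row sums of $\pi_T$ are $N-O(1)$. We show that
\begin{equation}\label{cols}
\sum_{e\in T}\pi_{ek}=N\bigl(1+O_\prec(\delta)\bigr),\qquad
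\sum_{e\in T}\pi_{ek}\wedge\pi_{ek'}\ge cN,
\end{equation}
the latter with overwhelming probability. It suffices to treat $\theta=1$.

Given $t$, the edge $e=\{j,l\}$ belongs to $T$ with probability $w_eR_e$, where
$R_e=\sup_f(f_j-f_l)^2/(f\cdot Wf)$ is the effective resistance. The degrees of $W$
are $D_j=s_j(1+O_\prec(\delta))$, and $w_{jl}\prec D_j/N$. Choose $f_j=1/D_j$,
$f_l=-1/D_l$ and $f=0$ elsewhere. This yields
\begin{equation}
w_eR_e\ge z_e\bigl(1-O_\prec(\delta)\bigr),\qquad
z_e=P_{jl}(\xi_j\wedge\xi_l)\Bigl(\frac1{s_j}+\frac1{s_l}\Bigr).
\end{equation}
Now $\sum_ez_e=N(1+O_\prec(\delta))$, whereas $\sum_ew_eR_e=N-1$. Hence
$\sum_e|w_eR_e-z_e|\prec N\delta$. Hoeffding's inequality holds for negatively
associated variables. So for any bounded weights $A_e$ that do not depend on $T$,
\begin{equation}
\sum_{e\in T}A_e=\sum_ez_eA_e+O_\prec(N\delta).
\end{equation}

By (\ref{sharp}), $\pi_{ek}=\pi^0_{ek}+O_\prec(\delta)$, where
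$\pi^0_{ek}=N\lambda_{kj}\lambda_{kl}/P_{jl}\le C$. Conditioning on $\xi_j$ in the
inner sums below, we find
\begin{align}
\sum_ez_e\pi^0_{ek}
&=N\sum_j\frac{\lambda_{kj}}{s_j}\sum_{l\ne j}\lambda_{kl}(\xi_j\wedge\xi_l)
=N\bigl(1+O_\prec(\delta)\bigr),\\
\sum_ez_e\pi^0_{ek}\pi^0_{ek'}
&\ge\frac{N^3}M\sum_j\frac{\lambda_{kj}\lambda_{k'j}}{s_j}
\sum_{l\ne j}\lambda_{kl}\lambda_{k'l}(\xi_j\wedge\xi_l)
\ge\frac{\gamma^2N}M\bigl(1-O_\prec(\delta)\bigr).
\end{align}
The last step uses the overlap of rows in (\ref{hyp}). Since
$\pi^0_{ek}\wedge\pi^0_{ek'}\ge c\,\pi^0_{ek}\pi^0_{ek'}$, this proves
(\ref{cols}).

\paragraph{Comparison of the permanents.}
Suppose that $t\in\cM$ and that (\ref{cols}) holds with relative error
$\delta'=N^\eps\delta$. We claim that
\begin{equation}\label{minors}
\frac{\per\pi_{T-e}}{\per\pi_{T-e'}}=1+O(\delta')\qquad\text{for all }e,e'\in T .
\end{equation}

Let $\mathcal S_0=\{\pi_T\}$. Form $\mathcal S_{r+1}$ from the members of
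$\mathcal S_r$ by deleting any two rows if $r$ is even, and any two columns if $r$
is odd. Each of these matrices has one extra row for even $r$, and one extra column
for odd $r$. Let $\mathcal R_r$ be the largest ratio of two maximal subpermanents
of one matrix in $\mathcal S_r$. We only use $r=O(\log N)$, so the deletions change
line sums and overlaps by $O(\log N)$.

For even $r$, expand the permanent without row $e$ along row $e'$, and the
permanent without row $e'$ along row $e$. Both become weighted sums of the same
numbers, namely the maximal subpermanents of one member of $\mathcal S_{r+1}$. The
weights are the entries of the two rows. This gives
\begin{equation}
\mathcal R_r\le CN^{21},\qquad
\mathcal R_r\le\bigl(1+O(\delta')\bigr)\mathcal R_{r+1}.
\end{equation}
For odd $r$ we do the same with two columns. By (\ref{cols}), the two normalized
weight vectors now have a common part of mass at least $c$. Therefore
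\begin{equation}
\mathcal R_r\le\bigl(1+O(\delta')\bigr)\bigl(c+(1-c)\mathcal R_{r+1}\bigr).
\end{equation}
Together these give $\mathcal R_r-1\le(1-c/2)(\mathcal R_{r+2}-1)+O(\delta')$ for
even $r$. After $C\log N$ iterations we obtain (\ref{minors}).

\paragraph{Exceptional events.}
By (\ref{Gam}) and (\ref{rough}), the prices without a representative in $\cM$
contribute at most $N^{12}e^{-cN}$ to either average in (\ref{two}).

On $\cM$, the sum $\sum_e\per\pi_{T-e}$ is the permanent of $\pi_T$ with a column
of ones appended. This square matrix has entries at most some constant $C_1$, and
row sums at most $N+1$. Put $r=\lceil(N+1)/C_1\rceil$. After division by $C_1$,
each row is a convex combination of $0$--$1$ rows with at most $r$ ones.
Br\'egman's theorem \cite{B} states that an $n\times n$ matrix with such $0$--$1$
rows has permanent at most $(r!)^{n/r}$. By multilinearity and Stirling's formula,
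\begin{equation}
\sum_{e\in T}\per\pi_{T-e}\le\bigl(C_1(r!)^{1/r}\bigr)^{N-1}\le N^C\,(N-1)!\,.
\end{equation}
Moreover $v\cdot W^+v\le N^{12}$, by the inequality in (\ref{Gam}) at $\theta=0$.
Thus both integrands in (\ref{two}) are polynomially bounded on $\cM$.

Consequently we may restrict both averages to the overwhelming event on which
(\ref{green}) and (\ref{minors}) hold. On this event the first integrand equals the
second multiplied by $G_a+O(N^{-3/2+\eps})$. This proves (\ref{II}).

\end{document}
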